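\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Bi}{B_{int}}
\newcommand{\Bd}{B_{\partial}}
\newcommand{\td}{\operatorname{td}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}{Question}

\title{Orientations of homology tilings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Sliding the edges of a convex tiling of a convex polygon $R$, and letting tiles cross themselves, produces Kenyon's homology tilings. Kenyon proved that their tile areas can be prescribed when every tile keeps its orientation. He conjectured that the orientations can be prescribed as well if no two interior edges are parallel. We determine which orientations occur, for all edge directions. The conjecture is false, even for a tiling with four tiles and no parallel segments at all. It is true for generic interior directions when $R$ has no parallel sides. For every $R$ and generic interior directions, a tiling with $k+1$ tiles gives exactly $2^{k-s}$ homology tilings with prescribed areas, where $s$ counts the bridges between parallel sides of $R$. We also extend Kenyon's theorem on prescribed shapes to all tiles of positive area, with a sharp Lipschitz bound.
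\end{abstract}

\section{Introduction}

Tilings by rectangles have been studied through linear equations since Dehn \cite{Dehn}, and through electrical networks since Brooks, Smith, Stone and Tutte \cite{BSST}. Wimer, Koren and Cederbaum \cite{WKC} showed that the walls of such a tiling can be moved so as to give the tiles any positive areas with the right sum. Abrams and Kenyon \cite{AK} found all solutions of these area equations: they are real, and are indexed by the bipolar orientations of a planar graph. Tilings by general convex polygons were tied to the dimer model by Kenyon and Sheffield \cite{KS}. Kenyon \cite{K} then studied the families obtained by sliding the edges of such a tiling without turning them.

Two theorems of \cite{K} are our starting point. The first says that the tiles can be given arbitrary convex shapes, up to homothety \cite[Theorem 2]{K}. The second concerns \emph{homology tilings}, in which the lines slide without restriction, so that a tile may become a self-crossing closed path. A tile of positive signed area has one of two \emph{orientations}, exchanged by rotation through $\pi$. For any positive areas with the right sum, there is exactly one homology tiling of the convex polygon $R$ in which all tiles keep their orientations \cite[Theorem 8]{K}. Kenyon conjectured \cite[Conjecture 1]{K} that if no two interior edges are parallel, then \emph{every} choice of orientations is realized, uniquely, on $R$ or on $-R$. With $k+1$ tiles this predicts $2^k$ homology tilings of $R$ with given areas.

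In this paper we settle the conjecture. Our first result (Theorem \ref{orient}) holds for all edge directions. There is a single obstruction to a choice of orientations, which we call a \emph{null tiling}: a homology tiling of a point in which every tile has area zero. Unobstructed orientations are realized, uniquely, with any areas. Obstructed ones are never realized. So the number $N(T)$ of homology tilings with given areas does not depend on the areas. There are no further complex solutions, and $N(T)=2^k$ exactly when a certain resultant is nonzero (Theorem \ref{real}).

Null tilings can exist when no two segments are parallel. The tiling in Figure \ref{pinwheel} has $N(T)=6$ rather than $8$, so the conjecture is false. By nesting this example we make the proportion of realizable orientations exponentially small (Theorem \ref{counter}).

\begin{figure}[ht]
\begin{center}
\begin{tikzpicture}[scale=0.24]
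\fill[gray!25] (-7,4)--(1,12)--(-3,16)--cycle;
\draw[thick] (-12,0)--(12,0)--(0,24)--cycle;
\draw (-11,0)--(1,12);
\draw (11,2)--(-3,16);
\draw (-1,22)--(-7,4);
\node at (1,4) {$t_1$};
\node at (1.2,16.5) {$t_2$};
\node at (-7.6,5.8) {$t_3$};
\node at (-2.6,11.5) {$t_0$};
\end{tikzpicture}
\end{center}
\caption{\label{pinwheel}The sides have slopes $0,-2,2$ and the interior segments have slopes $1,-1,3$. No homology tiling with positive areas keeps the orientation of $t_1$ and reverses those of $t_2$ and $t_3$.}
\end{figure}

Our main result (Theorem \ref{generic}) says that such examples are exceptional. For any convex $R$ and generic interior directions,
\[ N(T)=2^{k-s}, \]
where $s$ is the number of \emph{bridges}, defined below. A bridge must join two parallel sides of $R$. So if $R$ has no parallel sides, the conjecture holds for all interior directions outside an algebraic hypersurface.

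Along the way we strengthen the theorem on shapes. Any closed paths of positive area can be prescribed, convex or not. Moreover the shape of the outer polygon changes no more, in the natural hyperbolic metric, than the shapes of the tiles do (Theorem \ref{shapes}).

As in \cite{K}, the basic tool is the Lorentzian signature of the area form, and we produce tilings by maximizing the functional used in \cite{AK,K}. The reality of the solutions extends a result of \cite{AK}, and is analogous to Varchenko's theorem on hyperplane arrangements \cite{Var}. For the generic count we turn a null tiling into a configuration of lightlike separated points in Minkowski $3$-space, and show that such a configuration cannot have too many incidences. The closest statement we know is the theorem of Connelly, Gortler and Theran \cite{CGT} that $j$ disjoint disks with generic radii have at most $2j-3$ contacts. Their proof uses a planar embedding, which our configurations do not come with. We count transcendence degrees instead.

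\bigskip

Throughout, $R$ is a convex $n$-gon and $T$ is a tiling of $R$ by finitely many convex polygons $t_w$, $w\in W$. A \emph{segment} of $T$ is a maximal line segment in the union of the tile boundaries. The set $B$ of segments consists of the set $\Bd$ of sides of $R$ and the set $\Bi$ of interior segments. We put $k=|\Bi|$.

We always assume that $T$ is \emph{nondegenerate}: the segments have disjoint relative interiors, and each endpoint of an interior segment $b$ lies in the relative interior of another segment $b'$. We then say that $b$ \emph{ends on} $b'$, forming a `T' with leg $b$. The open tiles, the open segments and the $n$ corners partition $R$. Taking Euler characteristics gives $|W|=k+1$.

We call $T$ \emph{simple} if no two legs reach a segment at the same point from the same side. This is the hypothesis of quadrilateral faces in \cite{K}, which is assumed there in both Theorem 8 and Conjecture 1. Two tilings of $R$ are \emph{equivalent} if their tiles and segments can be matched, fixing the sides of $R$, so that the cyclic sequence of segments around each tile is preserved.

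A set $S\subset\Bi$ is \emph{closed} if its members end only on members of $S\cup\Bd$. A \emph{bridge} is a minimal nonempty closed set such that the sides of $R$ on which its members end are all parallel. The simplest example is a chord joining opposite sides of a square.

\section{Background on the area form}

\subsection{One tile}

Choose coordinates in which no segment is vertical. Segment $b$ then lies on a line $y=m_bx+c_b$. The slopes $m_b$ will be fixed and the intercepts $c_b$ will vary.

Let $t$ be a tile, or $R$ itself, and let $r$ be its number of sides. Let $V_t$ be the space of closed polygonal paths, up to translation, with edge vectors $\ell_b\cdot(1,m_b)$, where $b$ runs counterclockwise through the sides of $t$. The real numbers $\ell_b$ are subject only to $\sum\ell_b=\sum m_b\ell_b=0$, so $\dim V_t=r-2$. We put $\ell_b=0$ if $t$ has no side on $b$. Signed area is a quadratic form $q_t$ on $V_t$, and we write $q_t(\cdot,\cdot)$ for its bilinear form.

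Any $c\in\R^B$ gives a path $t(c)\in V_t$ whose corners are the intersections of consecutive lines, and every element of $V_t$ arises in this way. The corner $(b,b')$, where $b'$ follows $b$, has abscissa $-(c_b-c_{b'})/(m_b-m_{b'})$. On the line $b$ we have $x\,dy-y\,dx=-c_b\,dx$. Integrating and summing by parts gives
\begin{align}
q_t(t(c))&=\frac12\sum_{\text{corners }(b,b')}\frac{(c_b-c_{b'})^2}{m_b-m_{b'}},\label{area}\\
q_t(p,t(c))&=-\frac12\sum_b\ell_b(p)\,c_b\qquad(p\in V_t).\label{mixed}
\end{align}

\begin{theorem}[Thurston \cite{Th}, Bavard--Ghys \cite{BG}; see also \cite{Fi}]
For a convex $r$-gon $t$, the form $q_t$ is nondegenerate on $V_t$, of signature $(1,r-3)$.
\end{theorem}

So the set $\{q_t>0\}$ is the union of two open convex cones $\pm V_t^+$, where $t\in V_t^+$. These are the two orientations. The set $\{q_t\ge0\}$ is the union of their closures, which meet only at $0$. We use three standard properties of such a form $q=q_t$.
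\begin{itemize}
\item[(L1)] If $q(p)>0$, then $q$ is negative definite on $p^\perp$.
\item[(L2)] If $q(p),q(p')>0$, then $|q(p,p')|=\sqrt{q(p)q(p')}\cosh d(p,p')$, where $d$ is the hyperbolic distance between the lines $\R p$ and $\R p'$.
\item[(L3)] A vector $p'$ lies in $\overline{V_t^+}$ if and only if $q(p,p')\geq0$ for all $p\in V_t^+$. For fixed $p\in V_t^+$, the function $q(p,\cdot)$ is proper on $\overline{V_t^+}$ and vanishes there only at $0$.
\end{itemize}

\subsection{Homology tilings}

Write $V_w,q_w$ for $V_{t_w},q_{t_w}$. A \emph{homology tiling} is a family $p=(p_w)\in\prod_wV_w$ such that
\begin{equation}\label{closure}
\sum_w\ell_b(p_w)=0\qquad\text{for all }b\in\Bi.
\end{equation}
Its \emph{boundary} $\partial p\in V_R$ is defined by $\ell_b(\partial p)=\sum_w\ell_b(p_w)$ for $b\in\Bd$, and we call $p$ a homology tiling \emph{of} $\partial p$. Let $Q=\bigoplus_wq_w$ and $\tau(c)=(t_w(c))_{w\in W}$. We identify $\R^{\Bi}$ with the space of vectors in $\R^B$ vanishing on $\Bd$. By \eqref{mixed}, condition \eqref{closure} says that $p$ is $Q$-orthogonal to $\tau(\R^{\Bi})$.

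\begin{lemma}\label{sum}
Any two homology tilings $p,p'$ satisfy
\begin{equation}\label{additive}
\sum_wq_w(p_w,p'_w)=q_R(\partial p,\partial p').
\end{equation}
If $T$ is simple, then the homology tilings are exactly the families $\tau(c)$ with $c\in\R^B$. In that case $\partial\tau(c)=R(c)$, and $\tau$ is injective on $\R^{\Bi}$.
\end{lemma}

\begin{proof}
First let $T$ be simple. Each of the $2k$ T's gives two tile corners, of the form $(b,b')$ and $(b',b)$. The other tile corners are the $n$ corners of $R$. The two terms of \eqref{area} coming from a T cancel, so $Q(\tau(c))=q_R(R(c))$. Polarizing this identity and comparing coefficients by \eqref{mixed}, we see that $\tau(c)$ is a homology tiling with boundary $R(c)$.

Call two tiles \emph{neighbors} if they form the two corners at a T. Walking around an interior segment, we pass from neighbor to neighbor. So any two tiles are joined by a chain of neighbors. If $\tau(c)=0$, then each tile collapses to a point, and neighbors collapse to the same point. Hence the kernel of $\tau$ is the $2$-dimensional space of concurrent arrangements of lines. It follows that $\tau$ has rank $k+n-2$ and is injective on $\R^{\Bi}$.

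The space $\prod V_w$ has dimension $(4k+n)-2(k+1)$, and $Q$ is nondegenerate. So the orthogonal complement of $\tau(\R^{\Bi})$ also has dimension $k+n-2$, and equals the image of $\tau$. This proves the lemma for simple $T$.

In general, change the interior intercepts slightly so that no three lines are concurrent. Near each T, keep the segment which passes through. Extend the legs toward it one at a time, stopping each when it first meets that segment or an earlier leg. The result is a simple tiling $T'$ with the same slopes and with corresponding tiles $t'_w$. We call it a \emph{resolution} of $T$. The tile $t'_w$ has all the sides of $t_w$, and perhaps some short new ones. Giving the new sides length zero embeds $V_{t_w}$ in $V_{t'_w}$, preserving areas, boundaries and the equations \eqref{closure}. So \eqref{additive} for $T$ follows from \eqref{additive} for $T'$.
\end{proof}

For simple $T$, once lines are chosen for the sides of $P\in V_R$, the homology tilings of $P$ are thus parameterized by the $k$ interior intercepts. This is the definition used in \cite{K}.

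\section{All shapes of positive area are possible}

\begin{theorem}\label{shapes}
For each $w$, let $p_w\in V_w$ have positive area. There is a nonzero $a\in\R^W$, unique up to scale, such that $(a_wp_w)$ is a homology tiling. Its boundary $P$ has positive area. If a second choice $(p'_w)$ leads to the boundary $P'$, then
\[ d(P,P')\le\max_w d(p_w,p'_w). \]
\end{theorem}

\begin{proof}
Condition \eqref{closure} imposes $k$ linear equations on the $k+1$ numbers $a_w$, so nonzero solutions exist. By \eqref{additive}, the boundary of a solution has area $\sum a_w^2q_w(p_w)$. Thus $\partial$ embeds the space of solutions in $V_R$ as a positive definite subspace. Such a subspace has dimension at most one.

For the inequality, normalize so that $q_w(p_w)=q_w(p'_w)=1$ and $\sum a_w^2=\sum (a'_w)^2=1$. Then $P$ and $P'$ have area $1$. By \eqref{additive}, (L2) and Cauchy--Schwarz,
\[ \cosh d(P,P')=\Big|\sum_wa_wa'_w\,q_w(p_w,p'_w)\Big|\le\max_w\cosh d(p_w,p'_w).\qedhere \]
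\end{proof}

Both parts are sharp. Stretching a rectangle tiling along one axis gives equality in the bound. To see that zero areas cannot be allowed, cut a rectangle into two rectangles, and collapse both shapes to segments perpendicular to the cut. The single equation \eqref{closure} is then vacuous, and uniqueness fails.

\section{Areas and orientations}

From now on $T$ is simple, except in Corollary \ref{legs}. We write $q_w(c)$ for $q_w(t_w(c))$, and likewise for the bilinear form.

\subsection{Null tilings}

Let $\sigma\in\{1,-1\}^W$. A homology tiling $p$ \emph{has orientations $\sigma$} if $\sigma_wp_w\in V_w^+$ for all $w$. In particular its areas are then positive.

A \emph{null tiling} is a nonzero homology tiling $p$ with $\partial p=0$ and $q_w(p_w)=0$ for all $w$. Equivalently, it is given by a nonzero $z\in\R^{\Bi}$ with $q_w(z)=0$ for all $w$. It \emph{blocks} $\sigma$ if $\sigma_wp_w\in\overline{V_w^+}$ for all $w$. This condition determines $\sigma_w$ where $p_w\ne0$, and leaves $\sigma_w$ free where $p_w=0$.

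\begin{theorem}\label{orient}
Let $P\in V_R$ have positive area, for example $P=R$, and let $\sigma\in\{1,-1\}^W$.
\begin{enumerate}
\item[(a)] If a null tiling blocks $\sigma$, then no homology tiling of $P$ or $-P$ has orientations $\sigma$.
\item[(b)] Otherwise, exactly one of $P$ and $-P$ has homology tilings with orientations $\sigma$. The area map is a real analytic diffeomorphism from the set of these tilings onto the simplex
$\{A\in\R^W: A_w>0,\ \sum A_w=q_R(P)\}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose that $p$ blocks $\sigma$ and that $p'$ has orientations $\sigma$. By (L3) the numbers $q_w(p_w,p'_w)$ are nonnegative and not all zero. By \eqref{additive} their sum is zero. This contradiction proves (a).

For (b), let $E$ be the space of homology tilings whose boundary is a multiple of $P$. Let $\mathcal K$ be the open convex cone $\prod_w\sigma_wV_w^+$. We claim that $E$ meets $\mathcal K$. If not, some nonzero linear functional $Q(p,\cdot)$ vanishes on $E$ and is nonnegative on $\mathcal K$. By (L3), $\sigma_wp_w\in\overline{V_w^+}$ for all $w$. Since $E\supset\tau(\R^{\Bi})$, the family $p$ is a homology tiling. Now \eqref{additive} gives
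\[ q_R(\partial p,P)=0,\qquad q_R(\partial p)=\sum_wq_w(p_w)\ge0. \]
By (L1), $\partial p=0$, and so each $q_w(p_w)$ is zero. Thus $p$ is a null tiling blocking $\sigma$, contrary to hypothesis.

An element of $E\cap\mathcal K$ has boundary $\lambda P$ with $\lambda^2q_R(P)>0$. Since $E\cap\mathcal K$ is convex, the sign of $\lambda$ is constant on it. This proves the first assertion of (b), and we may assume that the sign is positive.

Let $U$ be the set of homology tilings of $P$ with orientations $\sigma$. In terms of the interior intercepts it is a nonempty open convex set. It is bounded. Indeed, fix $c^0\in U$. For $c\in U$ the numbers $q_w(c^0,c)$ are positive and add up to $q_R(P)$, so (L3) bounds each $t_w(c)$.

Given $A$ in the simplex, consider, as in \cite{AK,K}, the function $\sum_wA_w\log q_w(c)$. It tends to $-\infty$ at the boundary of $U$, so it has a maximum $c\in U$. At the maximum,
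\[ \sum_w\frac{A_w}{q_w(c)}\,q_w(c,v)=0\qquad\text{for all }v\in\R^{\Bi}. \]
So rescaling each tile $t_w(c)$ by $A_w/q_w(c)$ gives another homology tiling. By Theorem \ref{shapes} these factors are all equal. Comparing total areas shows that they equal $1$. Hence the area map is onto.

If $c,c'\in U$ both have areas $A$, then by \eqref{additive}, (L2) and (L3),
\[ \sum_wA_w\cosh d(t_w(c),t_w(c'))=\sum_wA_w. \]
So corresponding tiles are proportional. They have the same area and orientation, and are therefore equal. Hence the area map is injective.

Finally, at any $c\in U$, Theorem \ref{shapes} says that the only linear relation among the differentials $dq_w$ is $\sum dq_w=0$. So the area map has rank $k$ everywhere, and its inverse is analytic.
\end{proof}

The tiling $T$ itself shows that $\sigma=(1,\dots,1)$ is not blocked. This case, with $P=R$, gives \cite[Theorem 8]{K}.

Negation exchanges tilings of $P$ with orientations $\sigma$ and tilings of $-P$ with orientations $-\sigma$. So the number of homology tilings of $P$ with given positive areas, summing to $q_R(P)$, is
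\begin{equation}\label{N}
N(T)=\tfrac12\,\#\{\sigma:\ \text{no null tiling blocks }\sigma\}.
\end{equation}
It depends neither on $P$ nor on the areas. The conclusion of Kenyon's conjecture is equivalent to $N(T)=2^k$.

\subsection{Complex solutions}

The $k+1$ quadratic forms $q_w$ add up to zero on $\R^{\Bi}$. Let $\operatorname{Res}(T)$ be the resultant of any $k$ of them on this space. It is a rational function of the slopes.

\begin{theorem}\label{real}
Fix the boundary intercepts of $R$, and positive numbers $A_w$ adding up to its area. The equations $q_w(c)=A_w$ have exactly $N(T)$ complex solutions, all real and nonsingular. Moreover the following are equivalent: $N(T)=2^k$; there is no null tiling; $\operatorname{Res}(T)\neq0$.
\end{theorem}

\begin{proof}
Let $c=u+iv$ be a solution, so that $v\in\R^{\Bi}$. Then
\[ q_w(u)-q_w(v)=A_w,\qquad q_w(u,v)=0. \]
If $q_w(v)>0$, then also $q_w(u)>0$, contradicting (L1). So $q_w(v)\le0$ for all $w$. These numbers add up to zero, so they all vanish. Thus $q_w(u)>0$, and (L1) gives $t_w(v)=0$ for all $w$. Hence $v=0$. The count and the nonsingularity now follow from Theorem \ref{orient}.

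Every null tiling blocks some $\sigma$, so the first two conditions are equivalent by \eqref{N}. The resultant vanishes exactly when the $q_w$ have a nonzero common zero $u+iv\in\C^{\Bi}$. In that case the argument above, with $A_w=0$, gives $q_w(u)=q_w(v)=0$ for all $w$. So $u$ or $v$ is a null tiling.
\end{proof}

\begin{corollary}
Suppose that the slopes, the corners of $R$ and the tile areas of $T$ are rational. Then all vertices of $T$ have coordinates which are totally real algebraic numbers, of degree at most $N(T)$.
\end{corollary}

\begin{proof}
Every automorphism of $\C$ permutes the $N(T)$ solutions, and these are real.
\end{proof}

We can also remove the hypothesis of quadrilateral faces from \cite[Corollary 7]{K}, a point left open there.

\begin{corollary}\label{legs}
Let $T$ be nondegenerate, not necessarily simple. The area map is an analytic embedding of the set of homology tilings of $R$ with orientations $\sigma$. If the subset where all tiles are convex with sides of nonzero length is nonempty, its image is an open ball of the same dimension as that subset.
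\end{corollary}

\begin{proof}
The set in question is the intersection of an affine subspace with the corresponding set for a resolution $T'$. Apply Theorem \ref{orient} to $T'$. The stated subset is convex and relatively open, so it is a ball.
\end{proof}

\subsection{Tilings of tiles}

Let $S\subset\Bi$ be closed. The segments in $S$ cut $R$ into regions with no reflex angles, so they define a simple tiling $T_S$. Each remaining interior segment lies in one tile $t$ of $T_S$, and $T$ restricts to a simple tiling $T|_t$ of $t$.

\begin{lemma}\label{product}
$N(T)=N(T_S)\prod_{t}N(T|_t)$, where $t$ runs over the tiles of $T_S$.
\end{lemma}

\begin{proof}
Fix positive areas $A_w$. By \eqref{additive} applied to each $T|_t$, a solution for $T$ restricts to a solution for $T_S$ in which $t$ has area $\sum_{t_w\subset t}A_w$. There are $N(T_S)$ of these. Each provides, for every $t$, a path $t(c)\in V_t$ of positive area. By \eqref{N} this path has $N(T|_t)$ homology tilings with the required areas, and these can be chosen independently.
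\end{proof}

\subsection{A counterexample}

\begin{theorem}\label{counter}
For every $j\geq1$ there is a simple tiling $T$ of a triangle, with $k=3j$ and no two segments parallel, such that $N(T)=6^j$. Thus only a fraction $(3/4)^j$ of the choices of orientations is realized.
\end{theorem}

\begin{proof}
Let $R$ have corners $(-12,0),(12,0),(0,24)$. Its sides $f_1,f_2,f_3$, counterclockwise from the bottom, have slopes $(\mu_1,\mu_2,\mu_3)=(0,-2,2)$. Take as interior segments
\[ b_1=[(-11,0),(1,12)],\quad b_2=[(11,2),(-3,16)],\quad b_3=[(-1,22),(-7,4)]. \]
With indices modulo $3$, the segment $b_i$ has slope $\mu_i+1$ and ends on $f_i$ and $b_{i+1}$. The tiles are a central triangle $t_0$ and three quadrilaterals $t_i$ with sides $f_i,f_{i+1},b_{i+1},b_i$. See Figure \ref{pinwheel}.

For $z=(z_1,z_2,z_3)\in\R^{\Bi}$, formula \eqref{area} gives
\[ 2q_i(z)=z_i^2-z_{i+1}^2+\frac{(z_{i+1}-z_i)^2}{\mu_{i+1}-\mu_i}\qquad(i=1,2,3). \]
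We have $q_0(z)=0$ exactly when the three interior lines are concurrent, that is, when $z_i=\alpha+\beta\mu_i$ for some $\alpha,\beta$. In that case
\[ 2q_i(z)=(z_{i+1}-z_i)(\beta-z_i-z_{i+1}). \]
If $\beta\ne0$, then the $z_i$ are distinct, so we cannot have $z_i+z_{i+1}=\beta$ for all $i$. If $\beta=0$, all the areas vanish. The null tilings are therefore the nonzero multiples of $z=(1,1,1)$.

For this $z$ we have $t_0(z)=0$. By \eqref{mixed}, $2q_i(t_i,t_i(z))$ equals $22,-12,-10$ for $i=1,2,3$. So $\sigma$ is blocked exactly when $(\sigma_1,\sigma_2,\sigma_3)=\pm(1,-1,-1)$. This excludes $4$ of the $16$ choices, and $N(T)=6$.

For $j>1$, first perturb the example, keeping the slope of $b_i$ equal to $\mu_i+1$, so that no difference $\mu_i-\mu_{i+1}$ is an integer. The computation above still gives $N=6$. The triangle $t_0$ is a homothetic copy of the image of $R$ under the shear $(x,y)\mapsto(x,y+x)$. So it carries a copy of the same tiling, with all slopes increased by $1$. Repeat until there are $j$ nested copies. The slopes $\mu_i+l$ with $0\le l\le j$ are distinct, and Lemma \ref{product} gives $N(T)=6^j$.
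\end{proof}

\section{Generic directions}

We say that $T$ is \emph{generic} if its interior slopes are algebraically independent over the field generated by the slopes of $R$. No condition is placed on $R$. In a generic tiling, two distinct parallel segments must both be sides of $R$.

\subsection{From null tilings to light rays}

\begin{lemma}\label{potential}
If $z$ is a null tiling, there is a function $g:B\to\R$, vanishing on $\Bd$, such that
\begin{equation}\label{light}
(z_b-z_{b'})^2=(m_b-m_{b'})(g_b-g_{b'})\qquad\text{whenever $b$ ends on $b'$.}
\end{equation}
\end{lemma}

\begin{proof}
Let $H$ be the graph with vertex set $B$, with one edge for each T and one for each corner of $R$. The corners of a tile form a cycle in $H$. Since any two tiles are joined by a chain of neighbors, $H$ is connected. Its cycle space thus has dimension $(2k+n)-(k+n)+1=k+1$.

In a linear relation among the $k+1$ tile cycles, neighbors have equal coefficients, and a tile at a corner of $R$ has coefficient zero. So these cycles are independent, and form a basis. By \eqref{area}, the $1$-form $(z_b-z_{b'})^2/(m_b-m_{b'})$ on $H$ sums to zero around each of them. It is therefore of the form $g_b-g_{b'}$. It vanishes on the edges coming from corners of $R$, so $g$ is constant on $\Bd$. Subtract this constant.
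\end{proof}

Give $\C^3$, with coordinates $(m,z,g)$, the nondegenerate quadratic form $z^2-mg$. Two points are \emph{lightlike separated} if the form vanishes on their difference. A \emph{ray} is an affine line whose points are lightlike separated from each other. The $m$-axis $\rho_0$ is a ray. Equation \eqref{light} says that the points $(m_b,z_b,g_b)$ and $(m_{b'},z_{b'},g_{b'})$ lie on a common ray. We need two elementary facts.
\begin{itemize}
\item[(R1)] The directions of three distinct rays through a point are linearly independent, since a smooth conic contains no three collinear points.
\item[(R2)] A point off a ray is lightlike separated from at most one point of that ray, since the form vanishes on no $2$-dimensional subspace.
\end{itemize}

We also need the following count, which is well known for contact systems of segments (see \cite{ABFKK}).

\begin{lemma}\label{hull}
Let $X$ be a set of $j\ge1$ interior segments.
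\begin{enumerate}
\item[(i)] If $j\ge2$, at most $2j-3$ of their $2j$ ends are on members of $X$.
\item[(ii)] For any segment $b\notin X$, some member of $X$ ends on a segment outside $X\cup\{b\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
A segment never ends on a collinear one. So (i) is clear if the members of $X$ are collinear, and (ii) is clear if they all lie on the line of $b$. An extreme point of the convex hull of $\bigcup X$ is an end which is not in the relative interior of any member of $X$. In the remaining cases there are at least three extreme points for (i), and at least one off the line of $b$ for (ii).
\end{proof}

In particular every bridge ends on exactly two sides of $R$.

\subsection{Counting rays}

Fix a finitely generated field $F\subset\C$ and a finite set $Z\subset\rho_0$ with coordinates in $F$. Let $Y$ be a finite subset of $\C^3\setminus\rho_0$. For a ray $\rho$ put $j_\rho=|\rho\cap(Y\cup Z)|$. Call $\rho$ \emph{rich} if it meets $Y$ and $j_\rho\ge2$. A rich ray is different from $\rho_0$, so it contains at most one point of $Z$. Define
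\[ e(Y)=\sum_{\rho\text{ rich}}(2j_\rho-3). \]

\begin{proposition}\label{rays}
If $Y$ is nonempty and the $m$-coordinates of its points are algebraically independent over $F$, then $e(Y)<2|Y|$.
\end{proposition}

\begin{proof}
We begin with two estimates which hold for any $Y$. For $\xi\in Y$ let $\delta(\xi)=e(Y)-e(Y\setminus\xi)$. Each rich ray through $\xi$ contributes $1$ to $\delta(\xi)$ if $j_\rho=2$, and $2$ if $j_\rho\geq3$. Since $2j\le2(2j-3)$ for $j\ge3$,
\begin{equation}\label{average}
\sum_{\xi\in Y}\delta(\xi)\le2e(Y),
\end{equation}
with strict inequality if some rich ray meets $Z$.

Let $\td(Y)$ be the transcendence degree over $F$ of the field generated by the coordinates of the points of $Y$. We claim that
\begin{equation}\label{step}
\td(Y)\le\td(Y\setminus\xi)+\max(3-\delta(\xi),0).
\end{equation}
To see this, we bound the dimension of the locus to which the other points of $Y\cup Z$ confine $\xi$.
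\begin{itemize}
\item If $\delta(\xi)=0$, there is nothing to prove. If $\delta(\xi)=1$, then $\xi$ lies on the light cone of another point, which is a surface.
\item If $\delta(\xi)=2$, then $\xi$ lies either on the ray spanned by two other points, or on the light cones of two other points. Distinct light cones are distinct irreducible surfaces, so the locus has dimension at most $1$.
\item Suppose $\delta(\xi)\geq3$ and some ray $\rho$ through $\xi$ has $j_\rho\geq3$. Then $\rho$ is spanned by two other points, and $\xi$ is lightlike separated from a third point which is off $\rho$. By (R2) these three points determine $\xi$.
\item Otherwise $\delta(\xi)\geq3$ and $\xi$ is joined to three other points by three distinct rays. By (R1) the light cones of these points meet transversally at $\xi$. So $\xi$ is an isolated point of their intersection.
\end{itemize}
This proves \eqref{step}.

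Now let $Y$ be a counterexample, minimal under inclusion, and let $h=|Y|$. By (R2) a single point has $e\le1$, so $h\ge2$.

The map $(m,z,g)\mapsto(m,\lambda z,\lambda^2g)$ preserves rays and fixes $\rho_0$ pointwise. Apply it to $Y$, with $\lambda$ transcendental over the field generated by $F$ and the coordinates of $Y$. As $Y$ is disjoint from $\rho_0$, we obtain
\begin{equation}\label{lower}
\td(Y)\geq h+1.
\end{equation}
If no rich ray meets $Z$, we can do better. Replace $Z$ by the empty set and translate $Y$ by $(0,\alpha,\gamma)$, where $\alpha,\gamma$ are new independent transcendentals. In this case we obtain
\begin{equation}\label{lower2}
\td(Y)\geq h+2.
\end{equation}
Neither operation changes the value of $e$ on any subset of $Y$.

Every nonempty proper subset $Y'$ of $Y$ has $e(Y')<2|Y'|$. By \eqref{average} applied to $Y'$, it has a point whose removal lowers $e$ by at most $3$. Removing such points one after another and using \eqref{step}, we get
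\begin{equation}\label{upper}
\td(Y')\le3|Y'|-e(Y')\qquad\text{for all }Y'\subsetneq Y.
\end{equation}

Choose $\xi\in Y$ with $\delta=\delta(\xi)$ minimal. If $\delta\le3$, then \eqref{step} and \eqref{upper} give $\td(Y)\le3h-e(Y)\le h$, contradicting \eqref{lower}. So $\delta\ge4$. Then \eqref{average} gives
\[ e(Y\setminus\xi)=e(Y)-\delta\ \geq\ \tfrac12\delta(h-2)\ \geq\ 2h-4, \]
and the first inequality is strict if some rich ray meets $Z$. By \eqref{step} and \eqref{upper},
\[ \td(Y)\le3(h-1)-e(Y\setminus\xi)\le h+1, \]
with strict inequality if some rich ray meets $Z$. In that case we contradict \eqref{lower}, and in the other case we contradict \eqref{lower2}.
\end{proof}

\begin{lemma}\label{bridge}
Let $T$ be generic. Let $z,g:B\to\R$ vanish on $\Bd$ and satisfy \eqref{light}. If the set $Y_0=\{b:(z_b,g_b)\neq(0,0)\}$ is nonempty, then it contains a bridge.
\end{lemma}

\begin{proof}
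Put $\xi_b=(m_b,z_b,g_b)$, and let
\[ Y=\{\xi_b:b\in Y_0\},\qquad Z=\{\xi_b:b\notin Y_0\},\qquad F=\mathbb Q(m_b:b\notin Y_0). \]
Since $T$ is generic, $|Y|=|Y_0|$ and Proposition \ref{rays} applies. If $b\in Y_0$ ends on $b'$, then $m_b\neq m_{b'}$, and the line through $\xi_b$ and $\xi_{b'}$ is a rich ray. Assign this end of $b$ to that ray. In this way $2|Y|>e(Y)$ ends are assigned, so some ray $\rho$ receives more than $2j_\rho-3$ of them.

Let $X=\{b\in Y_0:\xi_b\in\rho\}$. By Lemma \ref{hull}(i), $\rho$ must contain a point $\zeta$ of $Z$. Then $j_\rho=|X|+1$, so $\rho$ receives all $2|X|$ ends of the members of $X$. By Lemma \ref{hull}(ii), at least two segments $b$ have $\xi_b=\zeta$. All such segments are parallel, so they are sides of $R$. Hence $X$ is closed, and any minimal nonempty closed subset of $X$ is a bridge.
\end{proof}

\subsection{The number of tilings}

\begin{theorem}\label{generic}
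Let $T$ be a simple tiling of a convex polygon $R$, with $k$ interior segments and $s$ bridges. Then $N(T)\le2^{k-s}$, with equality if $T$ is generic. Moreover there is a nonzero polynomial $D$ in $k$ variables such that $N(T')=2^{k-s}$ for every simple tiling $T'$ of $R$ which is equivalent to $T$ and whose interior slopes satisfy $D\neq0$.
\end{theorem}

\begin{proof}
Assume first that $T$ is generic. If $s=0$, there is no null tiling, by Lemmas \ref{potential} and \ref{bridge}. So $N(T)=2^k$.

Next suppose that $\Bi$ is itself a bridge, ending on two sides of slope $\mu$. Let $z$ be a null tiling, with $g$ as in Lemma \ref{potential}. Choose an interior segment $b_1$ ending on the boundary, and put $\beta=z_{b_1}/(m_{b_1}-\mu)$. The affine map
\[ (m,z,g)\mapsto\big(m,\ z-\beta(m-\mu),\ g-2\beta z+\beta^2(m-\mu)\big) \]
preserves lightlike separation and fixes $(\mu,0,0)$. Applying it to the points $(m_b,z_b,g_b)$ with $b\in\Bi$ therefore gives a new solution of \eqref{light}, still zero on $\Bd$. Since $z_{b_1}^2=(m_{b_1}-\mu)g_{b_1}$, the new solution vanishes at $b_1$. The only bridge is $\Bi$, so by Lemma \ref{bridge} it vanishes everywhere. Thus $z$ is a multiple of the vector $z^*\in\R^{\Bi}$ with $z^*_b=m_b-\mu$.

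For the intercepts $z^*$, every T is located at the point $(-1,-\mu)$, and every corner of $R$ is at the origin. So all tiles have area zero, and $t_w(z^*)\neq0$ exactly when $t_w$ has corners of both kinds. The two sides of slope $\mu$ separate the corners of $R$ into two chains. No interior segment ends on the other sides, so each chain lies in one tile. By convexity these two tiles are distinct, and each also has a corner at a T. Hence exactly two of the $t_w(z^*)$ are nonzero. It follows that $z^*$ and $-z^*$ together block exactly half of all $\sigma$. So $N(T)=2^{k-1}$.

For a general generic tiling we use induction on $k$, the case $k=0$ being covered above. Let $S$ be a minimal nonempty closed set. By the two cases just treated, $N(T_S)$ is $2^{|S|-1}$ if $S$ is a bridge, and $2^{|S|}$ otherwise. For each tile $t$ of $T_S$, the tiling $T|_t$ is generic and has fewer than $k$ interior segments.

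A bridge of $T|_t$ ends on two parallel sides of $t$. By genericity these lie on sides of $R$, so it is a bridge of $T$. Conversely, by minimality, a bridge of $T$ other than $S$ is disjoint from $S$ and lies in a single tile $t$. It is then a bridge of $T|_t$. Lemma \ref{product} and induction now give $N(T)=2^{k-s}$.

Finally let $T$ be arbitrary. A small change of the interior slopes gives an equivalent simple tiling with the same bridges. We can choose the new slopes algebraically independent over the field $F$ generated by the coordinates of the corners of $R$. Prescribe equal areas for all tiles. The $N(T)$ solutions in Theorem \ref{real} are nonsingular, so they persist under a small change of slopes. Hence $N(T)\le2^{k-s}$.

Consider the set of complex interior slopes for which the denominators in \eqref{area} are nonzero and these area equations have exactly $2^{k-s}$ complex solutions. It is constructible and defined over $F$. By Theorem \ref{real} and the generic case, it contains a point whose coordinates are algebraically independent over $F$. It therefore contains the complement of a hypersurface $\{D=0\}$. Applying Theorem \ref{real} to $T'$ finishes the proof.
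\end{proof}

\begin{corollary}
For generic $T$, the conclusion of Kenyon's conjecture holds if and only if $T$ has no bridge. In particular, if $R$ has no two parallel sides, then for all interior slopes outside an algebraic hypersurface, every choice of orientations and of positive areas adding up to the area of $R$ is realized by a unique homology tiling of $R$ or $-R$.
\end{corollary}

For special slopes, \eqref{N} still determines $N(T)$, but we do not have a combinatorial formula for it. Theorem \ref{counter} shows that no formula can depend only on the combinatorics of $T$ and on which segments are parallel. The following intermediate case remains open.

\begin{question}
Suppose that the slopes are generic subject to a prescribed set of parallelisms. Is there a combinatorial formula for $N(T)$ which contains both Theorem \ref{generic} and the count by bipolar orientations in \cite{AK}?
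\end{question}

\end{document}
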